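\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{{\rm GL}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\Ad}{{\rm Ad}}

\title{A degree count for the cuspidality of symmetric powers on GL$(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\bf Introduction}

Fix a number field $F$ and a cuspidal automorphic representation $\pi$ of
$\GL(2,\A_F)$, with central character $\omega$ and with Satake parameters
$\{\alpha_v,\beta_v\}$ at the unramified places $v$. One says that
$\sym^m(\pi)$ is {\it modular} if some isobaric automorphic representation of
$\GL(m+1,\A_F)$ has the parameters
$$
\{\alpha_v^m,\ \alpha_v^{m-1}\beta_v,\ \dots,\ \beta_v^m\}
$$
at almost every $v$. Functoriality predicts this for all $m$. It was proved by
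Gelbart and Jacquet for $m=2$ (\cite{GJ}), by Kim and Shahidi for $m=3$
(\cite{KS1}), and by Kim for $m=4$ (\cite{K1}). These three lifts are all
cuspidal unless $\pi$ is {\it solvable polyhedral}, that is, dihedral,
tetrahedral or octahedral (\cite{KS2}). As usual, $\Ad(\pi)$ stands for
$\sym^2(\pi)\otimes\omega^{-1}$.

\medskip

Ramakrishnan showed in \cite{R3} that, once the higher lifts exist, their
cuspidality is decided by the sixth one. The purpose of this Note is to give a
simpler proof of his theorem.

\medskip

\noindent{\bf Theorem A} (Ramakrishnan) \, {\it Assume that $\pi$ is not
solvable polyhedral and that all its symmetric powers are modular.
\begin{enumerate}
\item[(a)] The representation $\sym^5(\pi)$ is cuspidal.
\item[(b)] The representation $\sym^6(\pi)$ fails to be cuspidal exactly when
there is a cuspidal $\pi'$ on $\GL(2,\A_F)$ with
$$
\sym^5(\pi)\,\simeq\,\Ad(\pi')\boxtimes\pi\otimes\omega^2 .
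$$
\item[(c)] Cuspidality of $\sym^6(\pi)$ implies that of every $\sym^m(\pi)$.
\item[(d)] Every $\sym^m(\pi)$ is cuspidal when $F=\Q$ and $\pi$ comes from a
holomorphic newform of weight $k\geq 2$ without complex multiplication.
\end{enumerate}}

\medskip

Here is the argument in outline. Let $n$ be the first exponent at which
cuspidality fails. We make no attempt to decompose $\sym^n(\pi)$, and look
instead three steps further on. A single Clebsch--Gordan identity shows that
$$
\left(\sym^{n-1}(\pi)\otimes\omega^2\right)\boxplus
\left(\sym^{n-3}(\pi)\otimes\omega^3\right)
\quad\text{is a summand of}\quad \sym^{n+3}(\pi). \leqno(\ast)
$$
All four parts come from $(\ast)$. The degrees give $n+(n-2)\leq n+4$, so that
$n\leq 6$, and the central characters exclude $n=5$. For $n=6$ the summand is
the whole, and this shows that the form $\pi'$ with Satake parameters
$\{\alpha_v^7,\beta_v^7\}$, which splits off from $\sym^7(\pi)$, satisfies (b).
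Finally, $(\ast)$ is incompatible with a regular infinity type, whence (d).

\medskip

In \cite{R3} each part has its own argument. Parts (a) and (c) rest on the
functorial products on $\GL(2)\times\GL(2)$ and $\GL(2)\times\GL(3)$. Part (b)
uses in addition the exterior square $L$-function and the descent from $\GL(3)$
to ${\rm SL}(2)$. Part (d) uses Galois representations attached to forms on
$\GL(2)$, $\GL(3)$ and $\GL(4)$. None of these is invoked in our proof of
Theorem A, which occupies section 3. Beyond the facts recalled in the first
paragraph, it needs only the classical results of Jacquet, Shalika and Shahidi
on Rankin--Selberg $L$-functions.

\medskip

The paper \cite{R3} also has a refinement, Theorem A$'$, with fewer modularity
hypotheses. We state it in section 2 and prove it in section 4, where further
known results have to stand in for the missing lifts. Its parts (a) and (c)
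again reduce to $(\ast)$, while for (b) and (d) we stay closer to \cite{R3}.

\medskip

The counting of poles by means of Clebsch--Gordan identities is taken from
\cite{R3}. In particular, the case $r=1$ of our Lemma 3.1.2, and the summand of
degree $2$ which it produces, appear in section 3.4 of that paper. What we add
is the use of $r=2,3$ to get $(\ast)$, and the deductions made from it. Among
later works the closest is that of Lomel\'{\i} and Navarro (\cite{LN}) over
function fields. They obtain the bound $n\leq 6$ on the Galois side, as in
\cite[\S 3.5]{R3}, by tensoring the constituents of the $n$-th power with the
given representation. Over a number field the automorphy of such products is an
extra hypothesis, which is also made in Tsang's work on $\GL(N)$ (\cite{Ts}; see
also \cite{Wal}). The identity in (b) goes back to the study of icosahedral
Galois representations by Kim and Wang (\cite{K2}, \cite{Wan}). Restrictions on
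$\alpha_v/\beta_v$ like those of section 3.3 were derived in \cite{R4}, from that
identity together with a relation between symmetric cubes. For the forms in (d),
Newton and Thorne have since proved both modularity and cuspidality (\cite{NT});
we do not use their much deeper theorem.

\section{Preliminaries}

\subsection{Isobaric representations and their parameters}

It is convenient to compute with Satake parameters before knowing that they are
automorphic, as is done for instance in \cite{PR}. A {\it family} $X$ of degree
$d$ assigns to almost every finite place $v$ a multiset $X_v$ of $d$ non-zero
complex numbers. Families which agree at almost all places are identified. We
define $X+Y$, $XY$, $X^\vee$ and $\det X$ by taking at each place the union, the
pairwise products, the inverses, and the product of all the entries. Addition is
cancellative.

An isobaric automorphic representation of $\GL(d,\A_F)$ is determined, together
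with its cuspidal summands and their multiplicities, by its family of Satake
parameters (\cite{JS}). We identify the two, and call such a family
{\it modular}. Thus $+$ corresponds to $\boxplus$, and the product to
$\boxtimes$ whenever the latter exists. Idele class characters are the cuspidal
families of degree $1$. The word {\it summand} will always mean isobaric summand.

\subsection{Rankin--Selberg $L$-functions}

For a large finite set $\Sigma$ of places put
$$
L^\Sigma(s,X)\,=\,\prod_{v\notin\Sigma}\ \prod_{x\in X_v}(1-xq_v^{-s})^{-1},
$$
where $q_v$ is the norm of $v$. If $\tau,\tau'$ are unitary cuspidal, then
$L^\Sigma(s,\tau\tau'^\vee)$ converges absolutely for $\Re(s)>1$ and continues
meromorphically. At $s=1$ it has a simple pole if $\tau=\tau'$, and is finite and
non-zero otherwise (\cite{JS}, \cite{Sh}).

Let $X,Y$ be sums of unitary cuspidal representations $\tau$, with
multiplicities $m_\tau(X)$ and $m_\tau(Y)$. It follows that
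$$
\langle X,Y\rangle\,:=\,\sum_\tau m_\tau(X)\,m_\tau(Y)
\,=\,-{\rm ord}_{s=1}L^\Sigma(s,XY^\vee). \leqno(1.2.1)
$$
Consequently, {\it an additive relation among products $XY^\vee$ implies the same
relation among the integers $\langle X,Y\rangle$}. Note that
$\langle X,X\rangle$ is $1$ if $X$ is cuspidal and at least $2$ otherwise.

\subsection{Symmetric powers}

None of our statements is affected by twisting $\pi$ by a power of $|\det|$, so
we take $\pi$ to be unitary. We usually drop the index $v$, and put
$z=\alpha/\beta$. Define the families
$$
S_j=\{\alpha^j,\alpha^{j-1}\beta,\dots,\beta^j\},\qquad
U_j=\omega^{-j}S_{2j}=\{z^{-j},\dots,z^{j}\},\qquad
T_j=\{\alpha^j,\beta^j\}.
$$
Then $S_0=1$, $S_1=\pi$, $S_j^\vee=\omega^{-j}S_j$ and
$\det S_j=\omega^{j(j+1)/2}$. The Clebsch--Gordan rule gives
$S_jS_1=S_{j+1}+\omega S_{j-1}$ for $j\geq1$, and
$$
S_{a+r}\,(\omega^rS_{a-r})^\vee\,=\,U_r+U_{r+1}+\dots+U_a
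\qquad(0\leq r\leq a). \leqno(1.3.1)
$$
Separating the first $r$ and the last $r$ monomials of $S_{a+r}$ from the others,
we also get
$$
S_{a+r}\,=\,T_{a+1}S_{r-1}+\omega^rS_{a-r}\qquad(1\leq r\leq a). \leqno(1.3.2)
$$

By \cite{GJ}, \cite{KS1}, \cite{K1} and \cite{KS2}, the $S_j$ with $j\leq4$ are
modular, and they are all cuspidal if $\pi$ is not solvable polyhedral. Moreover
$S_2$ is cuspidal whenever $\pi$ is not dihedral.

\subsection{Results needed only for the refinement}

The following will not be used before section 4.

\medskip

\noindent{\bf (1.4.1)} (\cite{R2}, \cite{KS1}) \, {\it The product of a modular
family of degree $2$ with a modular family of degree at most $3$ is modular.}

\medskip

\noindent{\bf (1.4.2)} (\cite[Theorem A]{R5}) \, {\it A selfdual cuspidal
representation of $\GL(3,\A_F)$ with trivial central character is $\Ad(\pi')$ for
some cuspidal $\pi'$ on $\GL(2,\A_F)$.}

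\medskip

\noindent{\bf (1.4.3)} (\cite[Theorem A]{HLTT}, applied to
$\eta\otimes|\det|^{(d-1)/2}$) \, {\it Fix a prime $\ell$ and an isomorphism
$\overline\Q_\ell\simeq\C$. Let $\eta$ be cuspidal on $\GL(d,\A_\Q)$, and suppose
that its archimedean parameter restricts on $\C^\ast$ to a sum of characters
$w\mapsto w^{a_i}\overline w^{\,b_i}$, the $a_i$ being distinct integers. Then
${\rm Gal}(\overline\Q/\Q)$ has a continuous semisimple $\ell$-adic
representation $\rho(\eta)$ whose Frobenius eigenvalues at almost every prime are
the Satake parameters of $\eta$.}

\medskip

\noindent{\bf (1.4.4)} (\cite[\S\S 4--5]{Ri}) \, {\it For a non-CM newform of
weight at least $2$, the Zariski closure of the image of the associated
$\ell$-adic representation contains ${\rm SL}(2)$.}

\section{Statement of the Refined Result}

\noindent{\bf Theorem A$'$} (Ramakrishnan) \, {\it In parts (a)--(c), suppose
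that $\pi$ is not solvable polyhedral.
\begin{enumerate}
\item[(a)] Modularity of $\sym^5(\pi)$ implies its cuspidality.
\item[(b)] The equivalence in Theorem A(b) holds as soon as $\sym^5(\pi)$ and
$\sym^6(\pi)$ are modular. For any $\pi'$ as there, $\Ad(\pi')$ is not a twist of
$\Ad(\pi)$.
\item[(c)] Let $m\geq6$, and let $\sym^j(\pi)$ be modular for $j\leq m$. Suppose
that one of the following holds:
\begin{enumerate}
\item[(i)] $\sym^j(\pi)$ is modular for $j\leq m+3$;
\item[(ii)] $\pi\boxtimes\tau$ is modular for each cuspidal $\tau$ of degree at
most $\frac m2+1$.
\end{enumerate}
Then $\sym^m(\pi)$ and $\sym^6(\pi)$ are both cuspidal or both non-cuspidal.
\item[(d)] Let $\pi$ come from a non-CM holomorphic newform over $\Q$ of weight
$k\geq2$. Then each modular symmetric power of $\pi$ is cuspidal.
\end{enumerate}}

\medskip

Condition (i) is weaker than its counterpart in \cite{R3}, which goes up to
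$j=2m$. In case (ii) the modularity of $\sym^j(\pi)$ for $j\leq m$ is a tacit
hypothesis of \cite{R3}, used in the induction in its section 3.5, and we have
written it out. In part (d) of both theorems it is understood, as in
\cite[\S 4]{R3}, that a modular symmetric power has the expected parameter at the
real place as well. Remark 4.4.1 removes this convention from Theorem A.

\section{\bf Proof of Theorem A}

\subsection{Two lemmas}

The first lemma allows us to use (1.2.1). Call $v$ {\it tempered} if
$|\alpha_v|=|\beta_v|=1$. Testing unitarity at such a place is an idea of
\cite{R3}, where the density theorem of \cite{R1} is quoted. A crude positivity
argument is enough.

\medskip

\noindent{\bf Lemma 3.1.1} \, {\it There are infinitely many tempered places. If
the entries of a modular family have absolute value $1$ at almost all of them,
then its cuspidal summands are unitary.}

\medskip

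\noindent{\it Proof}. \, As $\pi$ is unitary,
$\{\overline\alpha,\overline\beta\}=\{\alpha^{-1},\beta^{-1}\}$. So at a
non-tempered place $(\alpha,\beta)=(ut,ut^{-1})$ with $|u|=1$ and $t>0$, and
$|\alpha^j+\beta^j|\geq2$ for all $j$. If this held at every $v\notin\Sigma$, we
would have, for real $s>1$,
$$
\log L^\Sigma(s,\pi\pi^\vee)=\sum_{v\notin\Sigma}\sum_{j\geq1}
\frac{|\alpha_v^j+\beta_v^j|^2}{j\,q_v^{js}}\ \geq\ 4\log\zeta_F^\Sigma(s),
$$
whereas the pole of $L^\Sigma(s,\pi\pi^\vee)$ at $s=1$ is simple. For the second
assertion, a cuspidal representation whose parameters at one place have absolute
value $1$ has unitary central character, and is therefore unitary. \qed

\medskip

Every family that we pair below visibly satisfies the condition of the lemma.
When $S_j$ is modular, write $N_j=\langle S_j,S_j\rangle$.

\medskip

\noindent{\bf Lemma 3.1.2} \, {\it Let $1\leq r\leq a$, and let $S_j$ be modular
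for $j\leq a+r$. Then}
$$
\langle S_{a+r},\,\omega^rS_{a-r}\rangle\,=\,N_a-N_{r-1}.
$$

\noindent{\it Proof}. \, By (1.3.1), both sides of
$$
S_aS_a^\vee\,=\,S_{r-1}S_{r-1}^\vee+S_{a+r}(\omega^rS_{a-r})^\vee
$$
are equal to $U_0+\dots+U_a$. Now apply (1.2.1). \qed

\medskip

Take $r=1$. If $N_a>1$, then $S_{a+1}$ has a cuspidal summand in common with
$\omega S_{a-1}$, whose degree is smaller. Hence, when $S_j$ is modular for
$j\leq a+1$,
$$
S_a\ \text{non-cuspidal}\quad\Longrightarrow\quad
S_{a+1}\ \text{non-cuspidal}. \leqno(3.1.3)
$$

\subsection{Proof of parts (a) and (c)}

\

\medskip

\noindent{\bf Proposition 3.2.1} \, {\it Let $n\geq3$. Suppose that $S_j$ is
modular for $j\leq n+3$ and cuspidal for $j<n$, and that $S_n$ is not cuspidal.
Then
$$
S_{n+3}\,=\,\omega^2S_{n-1}+\omega^3S_{n-3}+R, \leqno(3.2.2)
$$
where $R$ is modular or empty. Moreover $n\leq6$ and $n\neq5$.}

\medskip

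\noindent{\it Proof}. \, We have $N_1=N_2=1$ and $N_n>1$, and $N_{n+1}>1$ by
(3.1.3). Lemma 3.1.2, with $(a,r)=(n+1,2)$ and $(n,3)$, gives
$$
\langle S_{n+3},\omega^2S_{n-1}\rangle=N_{n+1}-1>0,\qquad
\langle S_{n+3},\omega^3S_{n-3}\rangle=N_{n}-1>0 .
$$
Since $\omega^2S_{n-1}$ and $\omega^3S_{n-3}$ are cuspidal of different degrees,
(3.2.2) follows. The degree of $R$ is $(n+4)-n-(n-2)=6-n$, so $n\leq6$.

If $n=5$, then $R$ is a character, and determinants in (3.2.2) give
$R=\omega^{36-20-12}=\omega^4$. But $\langle S_8,\omega^4\rangle=N_4-N_3=0$, by
Lemma 3.1.2 with $a=r=4$. So $n\neq5$. \qed

\medskip

Under the hypotheses of Theorem A, $S_j$ is cuspidal for $j\leq4$. By the
proposition, the first non-cuspidal power, if there is one, is the sixth. This is
the content of (a) and (c). \qed

\subsection{Proof of part (b)}

Suppose that $S_5=\omega^2AS_1$ with $A=\Ad(\pi')$. Then
$$
(S_6+\omega S_4)(\omega^3A)^\vee\,=\,S_5S_1\,\omega^{-3}A^\vee\,=\,S_5S_5^\vee,
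$$
so $\langle S_6+\omega S_4,\omega^3A\rangle>0$. As $A$ has degree $3$ and
$\omega S_4$ is cuspidal of degree $5$, it is $S_6$ that shares a summand with
$\omega^3A$. Thus $S_6$ is not cuspidal.

\medskip

Conversely, suppose that $S_6$ is not cuspidal. By Lemma 3.1.2 with
$(a,r)=(6,1)$, the cuspidal representation $\omega S_5$ is a summand of
$S_7=T_7+\omega S_5$. Hence
$$
\pi'\,:=\,T_7\,=\,\{\alpha^7,\beta^7\}
$$
is modular. For $n=6$, (3.2.2) reads
$$
S_9\,=\,\omega^2S_5+\omega^3S_3. \leqno(3.3.1)
$$
Comparison with (1.3.2) gives $\pi'S_2=\omega^2S_5$. If $\pi'$ were a sum of two
characters, $S_5$ would be a sum of two twists of $S_2$, against (a). So $\pi'$ is
cuspidal.

Divide the entries in (3.3.1) by $\beta^9$ and cancel $z^2,\dots,z^7$. What
remains is $\{1,z,z^8,z^9\}=\{z^3,z^4,z^5,z^6\}$. Equating the sums of the two
sides, we find that
$$
(1+z)(1-z^3)(1-z^5)\,=\,0
$$
at almost every place. Now we have identically
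$$
S_5\,=\,\omega^2\,\{z^{-2},1,z^2\}\,\{\alpha,\beta\},
$$
and we claim that $\{z^{-2},1,z^2\}$ may be replaced here by
$\Ad(\pi')=\{z^{-7},1,z^7\}$. If $z^3=1$ or $z^5=1$, the two triples coincide. If
$z=-1$, both consist of signs, and $\{\alpha,\beta\}=\{\alpha,-\alpha\}$ is
unchanged by a sign. Therefore $S_5=\omega^2\Ad(\pi')S_1$. \qed

\subsection{Proof of part (d)}

We use only that $\pi$ is not dihedral, so that $S_2$ is cuspidal. If some
symmetric power is not cuspidal, then (3.2.2) holds for some $n\geq3$. It is an
isomorphism of isobaric representations, so we may compare the archimedean
parameters of its two sides on $\C^\ast$. That of $\pi$ is $\lambda\oplus\mu$,
where $(\lambda/\mu)(w)=(w/\overline w)^{k-1}$. Since $k\geq2$, the characters
$\lambda^i\mu^{n+3-i}$ on the left are pairwise distinct. On the right,
$\lambda^n\mu^3$ occurs both in $\omega^2S_{n-1}$ and in $\omega^3S_{n-3}$. This
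contradiction completes the proof of Theorem A. \qed

\section{\bf Proof of Theorem A$'$}

\subsection{The missing lifts}

Given enough tensor products, a failure of cuspidality itself supplies the three
further lifts which Proposition 3.2.1 requires. The first step below, (4.1.2), is
from \cite[\S 3.5]{R3}.

\medskip

\noindent{\bf Lemma 4.1.1} \, {\it Let $n\geq3$. Suppose that $S_j$ is cuspidal
for $j<n$, that $S_n$ is modular but not cuspidal, and that $\tau S_1$ is modular
for every cuspidal $\tau$ of degree at most $\frac n2+1$. Then $S_{n+1}$,
$S_{n+2}$ and $S_{n+3}$ are modular.}

\medskip

\noindent{\it Proof}. \, Let $\eta$ be a cuspidal summand of $S_n$ of least
degree. This degree is at most $(n+1)/2$, so $\eta S_1^\vee$ is modular, and
$$
\langle S_{n-1},\eta S_1^\vee\rangle\,=\,
\langle S_n+\omega S_{n-2},\eta\rangle\,>\,0. \leqno(4.1.2)
$$
Thus $S_{n-1}$ is a summand of $\eta S_1^\vee$, and $\deg\eta\geq n/2$. Every
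cuspidal summand of $S_n$ therefore has degree at most $\frac n2+1$, which makes
$S_nS_1=T_{n+1}+\omega S_{n-1}+\omega S_{n-1}$ modular. Since
$$
\langle S_nS_1,\omega S_{n-1}\rangle\,=\,
\langle S_n,S_n+\omega S_{n-2}\rangle\,\geq\,2,
$$
it has $\omega S_{n-1}$ twice as a summand, and so $T_{n+1}$ is modular. Now use
(1.4.1) and (1.3.2), with $a=n$ and $r=1,2,3$. \qed

\subsection{Proof of parts (a) and (c)}

Suppose that $S_5$ is modular and not cuspidal. By (1.4.1), Lemma 4.1.1 applies
with $n=5$, and then Proposition 3.2.1 is contradicted. This proves (a).

In (c), if $S_6$ is not cuspidal, then neither is $S_m$, by (3.1.3). If $S_m$ is
not cuspidal, let $S_n$ be the first non-cuspidal power, so that $5\leq n\leq m$.
Then $S_j$ is modular for $j\leq n+3$, by hypothesis in case (i) and by Lemma
4.1.1 in case (ii). Proposition 3.2.1 gives $n=6$. \qed

\subsection{Proof of part (b)}

The first paragraph of section 3.3 used no lift beyond the sixth, and it gives
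one implication. Moreover, if $\Ad(\pi')=\chi S_2$ for a character $\chi$, then
$S_5=\omega^2\chi(S_3+\omega S_1)$, against (a).

Suppose now that $S_6$ is not cuspidal. As $S_7$ is not available, we find $\pi'$
by descent, following \cite[\S 3.3]{R3}. A cuspidal summand $\eta$ of $S_6$ of
least degree has degree at most $3$, so (4.1.2) holds with $n=6$, by (1.4.1). It
forces $\deg\eta=3$ and $S_5=\eta S_1^\vee$. By the minimality of $\deg\eta$, the
complement of $\eta$ in $S_6$ is cuspidal of degree $4$. Since
$U_3=\omega^{-3}S_6$ is selfdual, so is $A=\omega^{-3}\eta$, and we have
$S_5=\omega^2AS_1$. In view of (1.4.2), it remains to show that the character
$\nu=\det A$, whose square is $1$, is trivial.

Consider a place $v\notin\Sigma$ where $\nu_v=-1$. The triple $A_v$ is stable
under inversion and has product $-1$, so it contains $-1$. Hence one of
$z,z^2,z^3$ equals $-1$. The entries of $1+U_3$ at $v$ then have absolute value
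$1$, and their sum is
$$
z^{-3}(1+z)(1+z^2)(1+z^3)\,=\,0 .
$$
So the Euler factors of $L^\Sigma(s,1+U_3)/L^\Sigma(s,\nu+\nu U_3)$ are uniformly
$1+O(q_v^{-2\Re(s)})$ at these places, and they equal $1$ at the others. The
quotient is therefore finite and non-zero at $s=1$. Its numerator has a pole
there, hence so does its denominator. As $U_3$ has no summand of degree $1$, this
means that $\nu=1$. \qed

\subsection{Proof of part (d)}

The proof of this part in \cite{R3} takes all the symmetric powers to be modular
(see Proposition 4.8 there). Under that hypothesis, section 3.4 has already
established it. The wording of (d) also allows a single power to be modular, with
nothing known about the others. This case, and only this case, calls for (1.4.3),
which lets one apply the Galois-theoretic comparison of \cite[\S 4]{R3} directly
to any exponent.

Twist $\pi$ by a power of $|\det|$ so that its archimedean parameter on $\C^\ast$
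is $w^{k-1}\oplus\overline w^{\,k-1}$. That of $\sym^m(\pi)$ is then the sum of
the characters $w^{j(k-1)}\overline w^{\,(m-j)(k-1)}$, $0\leq j\leq m$. So (1.4.3)
applies to $\pi$ and to each of the cuspidal summands $\eta_1,\dots,\eta_t$ of
$\sym^m(\pi)$. By (1.4.4), $\sym^m(\rho(\pi))$ is irreducible. By the Chebotarev
density theorem it has the same character as
$\rho(\eta_1)\oplus\dots\oplus\rho(\eta_t)$. Hence $t=1$. \qed

\medskip

\noindent{\bf Remark 4.4.1} \, Theorem A(d) remains true if the lifts are only
assumed to be correct at almost all primes. Indeed, (3.2.2) shows that
$\alpha_p^n\beta_p^3$ is a repeated entry of $S_{n+3}$, so $z_p$ is a root of
unity of order at most $n+3\leq9$ for almost all $p$. With $e=9!$, the equation
${\rm tr}(g^e)^2=4\det(g)^e$ then holds on the image of the $\ell$-adic
representation of the newform, by Chebotarev. This contradicts (1.4.4).

\end{document}
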